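# A short proof of the kernelization dichotomy for Edge Dominating Set

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hols and Kratsch classified the kernelization complexity of Edge Dominating Set, parameterized by a modulator to components from a fixed finite family. We reprove their classification, with the same criterion and the same exponents. The proof uses one structural condition, one reduction rule and one cross-composition.

## 1. Introduction

Let $\operatorname{eds}(G)$ be the least number of edges of $G$ whose endpoints form a vertex cover. Fix a finite set $\mathcal H$ of graphs. An instance of $\mathrm{EDS}(\mathcal H)$ is a triple $(G,k,X)$ in which every component of $G-X$ is isomorphic to a member of $\mathcal H$. The question is whether $\operatorname{eds}(G)\le k$, and the parameter is $|X|$.

Disconnected members of $\mathcal H$ play no role, so we discard them. All lower bounds assume $\mathsf{NP}\not\subseteq\mathsf{coNP/poly}$.

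**Theorem 1 (Hols and Kratsch [1]).** *For every finite $\mathcal H$, one of the following holds.*

1. *For some constant $d=d(\mathcal H)$, the problem $\mathrm{EDS}(\mathcal H)$ has a kernel with $O(|X|^d)$ vertices, $O(|X|^{d+1})$ edges and size $O(|X|^{d+1}\log|X|)$, but no kernel of size $O(|X|^{d-\varepsilon})$ for any $\varepsilon>0$.*
2. *$\mathrm{EDS}(\mathcal H)$ has no polynomial kernel.*

The detailed version in [1] also says which case holds and what $d$ is. We prove that version too.

**The previous proof.** The only proof I know is the original one. It begins with a fourteen-part structural proposition and treats four kinds of obstruction in four lemmas. It then gives two kernelizations, each using three reduction rules, and two separate cross-compositions.

**What is new.** The bounds are unchanged. The proof is simpler in three ways.

- One condition, *tameness*, replaces the four obstructions. A one-paragraph maximality argument extracts a hardness gadget from any graph that is not tame.
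- The kernel computes one maximum matching and deletes the unmatched components. One exchange argument proves both directions of its correctness.
- One composition gives both the lower bound on the exponent and the superpolynomial lower bound. Its analysis is a direct count and needs no replacement arguments.

**Borrowed ideas.** The cost function, the sets $Q$ and $U$, and the requests $(Y,\beta)$ below come from [1]. So does the use of pendant vertices and of high degree to force vertices into a solution. Our primes are essentially the strongly beneficial sets of [1], Lemma 3 has counterparts there, and Lemma 4(b) produces a relaxed form of their control pairs. No result of [1] is assumed.

Indexing composed instances by vectors follows Dell and Marx [4]. Similar matching rules appear in [6, 7]. The description of edge domination through vertex covers in Section 2 is standard; see, for example, [8, Lemma 31].

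**External results.** We use Kőnig's theorem, the NP-hardness of Exact Cover by 3-Sets [5], and the following two results, which [1] also uses. A *compression* is a kernel whose output may be an instance of a different problem.

- **(F1)** [2, Theorem 3.8]. Consider an NP-hard language and a polynomial-time equivalence relation with $\sigma^{O(1)}$ classes on strings of length at most $\sigma$. Suppose a polynomial-time algorithm maps any $t$ equivalent instances of length at most $\sigma$ to one instance of a parameterized problem $\Pi$. Suppose the output is positive exactly when some input is, and has parameter $O(t^{1/D}\sigma^{O(1)})$. Then $\Pi$ has no compression of size $O(\kappa^{D-\varepsilon})$ in its parameter $\kappa$, for any $\varepsilon>0$.
- **(F2)** [3]. Vertex Cover on $n$-vertex graphs has no compression of size $O(n^{2-\varepsilon})$, for any $\varepsilon>0$.

## 2. Covers, primes and tame graphs

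A *piece* is a set consisting of one vertex or of two adjacent vertices. In the latter case the two vertices are *paired*. A *cover* of $G$ is a family of pieces whose union meets every edge, and the vertices of that union are *covered*. We can make the pieces disjoint by shrinking them, without changing their union. A cover restricts to any induced subgraph by intersecting its pieces with that subgraph.

An edge dominating set is a cover. Conversely, in a smallest cover no piece is an isolated vertex, so each singleton extends to an edge. Thus the smallest covers, which we call *optimal*, have size $\operatorname{eds}(G)$.

Call a vertex set *attainable in $G$* if some optimal cover covers all of it. Equivalently, it lies among the endpoints of some minimum edge dominating set.

For a graph $H$ and $B\subseteq V(H)$, define the *cost*
$$c(B)=c_H(B)=|B|+\operatorname{eds}(H-B)-\operatorname{eds}(H).$$
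This is the extra price of pairing all of $B$ with vertices outside $H$. Deleting a vertex lowers $\operatorname{eds}$ by $0$ or $1$, so
$$c(\emptyset)=0,\qquad c(B)\le c(B\cup\{v\})\le c(B)+1. \tag{1}$$

Call $B$ *prime* if $c(B)<|B|$ and every partition of $B$ into two or more nonempty parts has total cost greater than $c(B)$. Put

- $Q=Q(H)=\{v: c(\{v\})=0\}$, the vertices that form prime singletons;
- $U=U(H)=\{v:\{v\}\text{ is not attainable in }H\}$;
- $R=R(H)=V(H)\setminus(Q\cup U)$.

**Definition.** $H$ is *tame* if $R\setminus B$ is attainable in $H-B$ whenever $B$ is empty or prime.

We prove Theorem 1 in the following explicit form. Section 5 shows that its criterion and exponent are those of [1].

**Theorem 2.** *If all members of $\mathcal H$ are tame, then case 1 of Theorem 1 holds, where $d$ is the maximum of $2$ and the sizes of all primes in members of $\mathcal H$. Otherwise case 2 holds.*

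**Lemma 3.** *The following hold in every graph $H$.*

*(a) Every set $B$ has a partition into primes and singletons of cost $1$, with total cost at most $c(B)$. In particular, if $\operatorname{eds}(H-B)<\operatorname{eds}(H)$, then $B$ contains a prime.*

*(b) If $B$ is prime, $|B|\ge2$ and $v\in B$, then $v\notin Q$ and $\operatorname{eds}(H-B)<\operatorname{eds}(H-(B\setminus\{v\}))$.*

*(c) Every neighbour of a vertex of $U$ lies in $R$.*

*Proof.* (a) Among the partitions of total cost at most $c(B)$, take one with the most parts. Splitting any part increases the cost, so every part with at least two vertices is prime. If no part is prime, then $c(B)\ge|B|$.

(b) Put $B'=B\setminus\{v\}$. By (1) and primality,
$$c(B')\le c(B)<c(B')+c(\{v\})\le c(B')+1.$$
Hence $c(\{v\})=1$ and $c(B)=c(B')$, which are the two claims.

(c) The set $U$ is independent, since an optimal cover avoids it. If $u$ is adjacent to $q\in Q$, then adding $\{u,q\}$ to an optimal cover of $H-q$ gives an optimal cover of $H$. So $u\notin U$. ∎

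The next lemma is the structural dichotomy.

**Lemma 4.**

*(a) If $H$ is tame, then every prime $B$ with $|B|\ge2$ lies in $R$, and hence is attainable in $H$.*

*(b) If $H$ is not tame, then there are a prime $B$ and a set $C\subseteq R$ such that $C$ is attainable in $H$, but $C\setminus B$ is not attainable in $H-B$.*

*Proof.* (a) By Lemma 3(b), $B$ avoids $Q$. Suppose $u\in B\cap U$, and take an optimal cover of $H-B$ covering $R\setminus B$. By Lemma 3(c) it is also a cover of $H-(B\setminus\{u\})$. This contradicts Lemma 3(b).

(b) Let $C$ be a maximal attainable subset of $R$. If $C=R$, the definition of tameness supplies $B$. Otherwise choose $v\in R\setminus C$. As $v\notin U$, it lies in a piece $P$ of some optimal cover. Then $\operatorname{eds}(H-P)<\operatorname{eds}(H)$, so $P$ contains a prime $B$. Suppose an optimal cover of $H-B$ covers $C\setminus B$. Adding $P$ gives a cover of $H$ that covers $C\cup\{v\}$ and has size $\operatorname{eds}(H-B)+1\le\operatorname{eds}(H)$. This contradicts the maximality of $C$. ∎

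Both the kernel and the lower bounds use the following count. Fix a cover of $G$ with disjoint pieces. The *excess* $\operatorname{ex}(K)$ of a component $K$ of $G-X$ is the number of pieces meeting $K$, minus $\operatorname{eds}(K)$. Note that no piece meets two components.

**Lemma 5.** *If every vertex of $B\subseteq V(K)$ is paired with a vertex of $X$, then $\operatorname{ex}(K)\ge c_K(B)\ge0$. If $\operatorname{ex}(K)=c_K(B)$, then the cover restricts to an optimal cover of $K-B$.*

*Proof.* The restriction to $K-B$ has
$$\operatorname{eds}(K)+\operatorname{ex}(K)-|B|=\operatorname{eds}(K-B)+\operatorname{ex}(K)-c_K(B)$$
pieces. ∎

## 3. The kernel

Let all members of $\mathcal H$ be tame, and let $d$ be as in Theorem 2. Put $n=|X|$ and $\ell=k-\operatorname{eds}(G-X)$.

If $\ell<0$, the answer is no. If $\ell\ge n$, the answer is yes: add the singletons of $X$ to an optimal cover of $G-X$. In these cases output a constant-size instance. From now on $0\le\ell<n$.

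There are two kinds of *request*, which a component $K$ of $G-X$ may *serve*.

- A request $(Y,\beta)$ has $Y\subseteq X$ and an integer $\beta$ with $0\le\beta<|Y|\le d$. It is served by $K$ if $G$ has a perfect matching between $Y$ and some prime of $K$ of cost $\beta$.
- A request $(x,i)$ has $x\in X$ and $i\in[n]=\{1,\dots,n\}$. It is served by $K$ if $x$ has a neighbour in $U(K)$.

> **Rule.** Form the bipartite graph joining each request to the components that serve it, and compute a maximum matching $M$. Delete the unmatched components from $G$ to obtain $G'$. Output $(G',\ \ell+\operatorname{eds}(G'-X),\ X)$.

There are $O(n^d)$ requests, and components have constant size. So the rule runs in polynomial time and leaves $O(n^d)$ vertices. Every vertex outside $X$ has degree at most $n+O(1)$. Thus the output has $O(n^{d+1})$ edges and size $O(n^{d+1}\log n)$.

**Correctness.** By Kőnig's theorem, the bipartite graph has a vertex cover consisting of exactly one end of each edge of $M$. Call a component *loose* if it is not in this vertex cover. All deleted components are loose.

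A request $a$ served by a loose component must lie in the vertex cover, so $M$ matches it to a loose component $K_a$. These components $K_a$ are distinct and survive in $G'$.

The *surplus* of a cover of $G$ is its size minus $\operatorname{eds}(G-X)$, and likewise for $G'$. Let $\mathcal P$ be a cover of **either** $G$ **or** $G'$, with disjoint pieces and surplus at most $\ell$. We construct covers of **both** graphs with surplus at most $\ell$.

In each loose component $K$ that is present, take the set of vertices that $\mathcal P$ pairs with $X$, and partition it by Lemma 3(a). By Lemma 5, the parts have total cost at most $\operatorname{ex}(K)$. For each prime part $B$, with set of partners $Y$, declare the request $(Y,c_K(B))$ *active*. Also declare active every request $(\{x\},0)$ served by a loose component of $G-X$.

Discard all pieces that meet loose components, and add the following.

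1. For each singleton part of cost $1$, add its partner in $X$ as a singleton piece.
2. For each active request $a=(Y,\beta)$, add a perfect matching between $Y$ and a prime $B'$ of $K_a$ of cost $\beta$. Also add an optimal cover of $K_a-B'$ covering $R(K_a)\setminus B'$. Together these are $\operatorname{eds}(K_a)+\beta$ pieces.
3. For every other loose component $K$ of $G-X$, add an optimal cover of $K$ covering $R(K)$.

Tameness provides the covers in steps 2 and 3. Call the resulting family $\mathcal P^*$. We have replaced the excesses of the loose components by at most the costs of the parts, so $|\mathcal P^*|\le\operatorname{eds}(G-X)+\ell$.

Outside the loose components, every vertex covered by $\mathcal P$ remains covered. Inside them, every edge has a covered end. It remains to check an edge $xv$ with $x\in X$ and $v$ in a loose component $K$.

- If $v\in R(K)$, then step 2 or 3 covers $v$.
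- If $v\in Q(K)$, then $(\{x\},0)$ is active, so step 2 covers $x$.
- If $v\in U(K)$, then $K$ serves all $n$ requests $(x,i)$. So $x$ has a neighbour in $U(K_{(x,i)})$ for each of the $n$ surviving components $K_{(x,i)}$. If $\mathcal P$ left $x$ uncovered, it would cover these neighbours. Each of these components would then have positive excess, by Lemma 5 with $B=\emptyset$. This would give surplus at least $n>\ell$. So $\mathcal P$ covers $x$, and so does $\mathcal P^*$.

Thus $\mathcal P^*$ is a cover of $G$ with surplus at most $\ell$. Every deleted component was handled in step 3. Dropping the pieces inside deleted components therefore gives a cover of $G'$ with the same surplus. ∎

## 4. The lower bounds

Fix $D\ge1$. We pass through the following problem.

> **$D$-Choice.** The input is a graph $\Gamma$ whose vertices are partitioned into nonempty cliques $Z_{j,i}$, for $j\in[m]$ and $i\in[D]$. The cliques $Z_{j,1},\dots,Z_{j,D}$ form *row* $j$. Each row comes with a list of *options*, each consisting of one vertex from every clique of that row. Can one choose an option in each row so that their union is independent?

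An instance of Exact Cover by 3-Sets consists of a ground set $[3m]$, listed explicitly, and a family of triples. It asks for $m$ pairwise disjoint triples from the family.

**Lemma 6.** *Given $t$ instances of Exact Cover by 3-Sets on $[3m]$, one can construct in polynomial time an instance of $D$-Choice that is positive exactly when one of them is. It has $m$ rows and $O(t^{1/D}m^4)$ vertices.*

*Proof.* Let $s=\lceil t^{1/D}\rceil$. Repeating instances if necessary, index the families as $\mathcal F_h$ with $h\in[s]^D$. The clique $Z_{j,i}$ consists of all tuples $(j,i,a,T)$ with $a\in[s]$ and $T$ a triple in $[3m]$. For $j\ne j'$, join $(j,i,a,T)$ to $(j',i',a',T')$ if
$$T\cap T'\ne\emptyset,\qquad\text{or}\qquad i=i'\text{ and }a\ne a'.$$
For every $h$ and every $T\in\mathcal F_h$, row $j$ has the option $\{(j,i,h_i,T):i\in[D]\}$. A choice of options has independent union exactly when they all use the same $h$ and their triples are pairwise disjoint. ∎

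**Lemma 7.** *Fix a connected graph $H$, a prime $B=\{b_1,\dots,b_r\}$ and a set $C\subseteq R(H)$. Suppose one of the following holds.*

*(I) $D=r$, $C=\emptyset$, and $B$ is attainable in $H$.*

*(II) $D\ge r$, $C$ is attainable in $H$, and $C\setminus B$ is not attainable in $H-B$.*

*Then $D$-Choice reduces in polynomial time to $\mathrm{EDS}(\{H\})$ with $|X|=O(m\,|V(\Gamma)|)$.*

*Proof.* Put $\eta=|V(H)|\ge2$ and $\gamma=c(B)<\eta$. Let
$$L=m\eta^2,\qquad p=L\,(|V(\Gamma)|-mD).$$
The graph $G$ has four parts.

- **Twins.** Replace each vertex $z$ of $\Gamma$ by an independent set $V_z$ of $L$ twins. Join $V_z$ completely to $V_{z'}$ whenever $zz'\in E(\Gamma)$.
- **Guards.** Add $p$ guards, each adjacent to all twins and to a private leaf.
- **Ports.** For each $z\in Z_{j,i}$ with $i\le r$, add a port $y_z$ adjacent to all of $V_z$. In case (II), identify all ports of the same clique into one vertex.
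- **Copies.** For each row $j$ and each of its options $o=\{z_1,\dots,z_D\}$, where $z_i\in Z_{j,i}$, add a copy $H_o$ of $H$. Join its vertex $b_i$ to $y_{z_i}$ for each $i\le r$. Join its set $C$ completely to $V_z$ for every $z$ in row $j$ outside $o$.

Let $X$ consist of all vertices outside the copies, so that $|X|=O(m|V(\Gamma)|)$. With $N$ the number of copies, put
$$k=p+N\operatorname{eds}(H)+m\gamma.$$

**From a choice to a cover.** Let $S$ be the independent union of the chosen options. Pair the guards with the $p$ twins of the vertices outside $S$. In each chosen copy, pair $B$ with its ports and add an optimal cover of $H-B$. In every other copy take an optimal cover of $H$ that covers $B$ in case (I), or $C$ in case (II). This uses $k$ pieces.

All edges inside copies or at guards have a covered end. So do the edges between twins, since $S$ is independent. So do the edges between $y_z$ and $V_z$: the port is covered if $z\in S$, and the twins are covered otherwise.

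It remains to check the edges leaving a copy. In case (I), these start in $B$, which is covered in every copy. In case (II), all ports are covered, and $C$ is covered in each unchosen copy. A chosen copy is adjacent only to twins of vertices outside $S$, and those are covered.

**From a cover to a choice.** Take a cover with at most $k$ disjoint pieces. For each guard, set aside one piece meeting its pendant edge. These $p$ pieces are distinct, avoid all ports and copies, and contain at most one twin each. Call any other piece that meets no copy *stray*. Then
$$\#\{\text{stray pieces}\}+\sum_o\operatorname{ex}(H_o)\le m\gamma. \tag{2}$$

*Step 1: the cover selects one vertex from each clique.* Since $C\cap Q=\emptyset$, Lemma 5 shows that a copy with a vertex paired to a twin has positive excess. A copy accounts for at most $\eta$ covered twins, and so does a stray piece. By (2), at most $p+\eta m\gamma<p+L$ twins are covered.

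Hence the set
$$S=\{z: V_z\text{ contains an uncovered twin}\}$$
has at least $mD$ elements. It is independent in $\Gamma$, so it contains exactly one vertex $s_{j,i}$ of each $Z_{j,i}$. Each *selected port* $y_{s_{j,i}}$, for $i\le r$, has an uncovered neighbour and is therefore covered.

*Step 2: in each row, one copy is paired with all selected ports.* Charge row $j$ with the excesses of its copies, and with $1$ for each stray piece containing one of its ports. Ports are pairwise nonadjacent, so nothing is charged twice.

The selected port $y_{s_{j,i}}$ either lies in a stray piece or is paired with $b_i$ in a copy of row $j$. Partition $B$ accordingly: vertices $b_i$ used in the same copy form one part, and each stray piece gives a singleton part. By Lemma 5 and (1), the charge of the row is at least the total cost of these parts.

- If there are two or more parts, the charge exceeds $\gamma$, because $B$ is prime.
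- If the only part comes from a stray piece, then $r=1$ and $\gamma=0$, so again the charge exceeds $\gamma$.
- If the only part comes from a copy, that copy has excess at least $\gamma$.

By (2), the last alternative holds in every row, with equality. So row $j$ has a copy $H_{o_j}$ of excess exactly $\gamma$ whose set $B$ is paired with the selected ports.

*Step 3: $o_j\subseteq S$.* In case (I), each port belongs to a single vertex of $\Gamma$ and $r=D$. So the pairing gives $o_j=\{s_{j,1},\dots,s_{j,D}\}$.

In case (II), Lemma 5 shows that the cover restricts to an optimal cover of $H_{o_j}-B$. Hence some vertex of $C\setminus B$ in this copy is uncovered, and all its neighbours are covered. So no vertex of row $j$ outside $o_j$ lies in $S$, and again $o_j=\{s_{j,1},\dots,s_{j,D}\}$.

Thus $o_1\cup\dots\cup o_m$ is independent. ∎

**Proof of Theorem 2.** Section 3 gives the kernel. For the lower bounds, call two instances of Exact Cover by 3-Sets equivalent if they have the same $m$. Malformed strings form one more class, which we map to a fixed negative instance. Whenever Lemma 7 applies to some $H\in\mathcal H$, Lemmas 6 and 7 give a composition with $|X|=O(t^{1/D}m^5)$. By (F1), there is then no kernel of size $O(|X|^{D-\varepsilon})$.

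If some $H\in\mathcal H$ is not tame, Lemma 4(b) gives case (II) for all sufficiently large $D$. So there is no polynomial kernel.

If all members are tame and $d\ge3$, take a prime of size $d$. Lemma 4(a) gives case (I) with $D=d$.

For $d=2$ we use guards alone, as in [1]. Given a Vertex Cover instance $(\Gamma,p)$ with $p\le|V(\Gamma)|$, add $p$ guards, each adjacent to all of $\Gamma$ and to a private leaf. Call the result $G$. Its $p$ new pendant edges need $p$ distinct pieces. These contain at most $p$ vertices of $\Gamma$, and can be chosen to contain any $p$ of them. So $\operatorname{eds}(G)\le p$ exactly when $\Gamma$ has a vertex cover of size at most $p$. Take $X=V(G)$, so that $|X|\le3|V(\Gamma)|$, and apply (F2). ∎

This completes the proof of Theorem 1.

## 5. Agreement with the original criterion

This section is needed only to recover the wording of the detailed theorem in [1]. We first recall its terms. Write $N[A]$ for the closed neighbourhood of $A$, and $N(A)=N[A]\setminus A$.

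A set $Y\subseteq Q$ is *free* if, for every $q\in Y$ and every set $A$ attainable in $H$, the set $A\setminus Y$ is attainable in $H-q$. A union of free sets is free, so there is a largest free set $W$.

A nonempty set $B\subseteq V(H)\setminus W$ is *strongly beneficial* if both of the following hold:

- $\operatorname{eds}(H-B)<\operatorname{eds}(H-B')$ for all $B'\subsetneq B$;
- $c(B)<\sum_i c(B_i)$ whenever $B$ is a union of proper subsets $B_i$.

The detailed theorem of [1] says that case 1 of Theorem 1 holds if every $H\in\mathcal H$ satisfies the following four conditions, and that case 2 holds otherwise.

- (i) $Q=W$.
- (ii) No strongly beneficial set meets $U$.
- (iii) $V(H)=N[W]\cup U$.
- (iv) For every strongly beneficial $B\subseteq N(W)$, the set $N(W)\setminus B$ is attainable in $H-B$.

Its exponent $d$ is the largest size of a strongly beneficial set, or $2$ if there is none. That theorem therefore follows from Theorem 2 and the next proposition.

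**Proposition 8.** *$H$ is tame if and only if it satisfies (i)–(iv). In that case its strongly beneficial sets are exactly its primes of size at least two.*

*Proof.* Strongly beneficial sets are prime by definition. Conversely, a prime of size at least two avoids $W\subseteq Q$ and satisfies the first inequality, by Lemma 3(b). It satisfies the second because overlapping sets $B_i$ can be shrunk to a partition without increasing their costs. Under (i), no singleton is strongly beneficial. So (i) implies the last assertion.

*Suppose $H$ is tame.* Every attainable set $A$ has $A\setminus Q\subseteq R$, and $R$ is attainable in $H-q$ for each $q\in Q$. This gives (i), and Lemma 4(a) gives (ii). Conditions (iii) and (iv) follow once we show $R=N(Q)$. Lemma 3(c) gives $N(Q)\subseteq R$.

Suppose $v\in R$ has no neighbour in $Q$. Take an optimal cover covering $R$, let $P$ be a piece containing $v$, and put
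$$Y=(P\setminus\{v\})\cup(N(v)\cap U).$$
Every neighbour of $v$ outside $Y$ lies in $R\setminus P$, so it is covered by another piece. Thus the pieces other than $P$ restrict to a cover of $H-Y$. By Lemma 3(a), $Y$ contains a prime. Since $Y\subseteq N(v)$ avoids $Q$, this prime has at least two vertices, and by Lemma 4(a) it lies in $R$. But $|Y\cap R|\le1$, a contradiction.

*Suppose (i)–(iv) hold.* By (i), (iii) and Lemma 3(c), we have $R=N(Q)$. Let $C$ be a maximal attainable subset of $R$. By (i), $C$ is attainable in $H-q$ for every $q\in Q$.

If there were a vertex $v\in R\setminus C$, it would have a neighbour $q\in Q$. Adding $\{v,q\}$ to an optimal cover of $H-q$ covering $C$ would contradict the maximality of $C$. Hence $C=R$, which proves the tameness condition for the empty set and for prime singletons. Every larger prime lies in $R$, by Lemma 3(b) and (ii), so (iv) gives the condition for it. ∎
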